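\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\bra}[1]{\langle #1\vert}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{A necessary and sufficient criterion for controlled dense coding with multipartite pure states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent In this paper we determine which pure states are useful for controlled dense coding, in all finite dimensions and for any number of controllers. We call a state useful if local von Neumann measurements by the controllers raise the capacity above anything the sender and receiver can reach alone, even by encoding many copies jointly. Every state is useful, except for the products of a sender--receiver state, a state tying some controllers to the sender, and a state tying the other controllers to the receiver. For three qubits we then quantify the gain. It is at least $h\big((1-\sqrt{1-\tau})/2\big)$, where $\tau$ is the 3-tangle and $h$ the binary entropy, and this bound is attained for every $\tau$. On the $W$-class its maximum is $\log_2[(1+\sqrt5)/2]$. Finally, one bit sent to the controller before he measures can multiply the gain by a factor arbitrarily close to two. In particular, the entropy-based entanglement of assistance fails to be an entanglement monotone already for three qubits.
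\end{abstract}

\section{Introduction}

Dense coding lets one qubit carry two classical bits when the sender and receiver share a Bell pair \cite{bw}. In controlled dense coding (CDC), introduced by Hao \textit{et al.} for the $GHZ$ state \cite{hao}, the entanglement becomes available only after a third party measures his share and announces the result. Genuinely entangled pure states of three qubits form two classes, the $GHZ$-class and the $W$-class \cite{dvc}, according to whether the 3-tangle $\tau$ \cite{ckw} is positive or zero. On the evidence of several families of examples, Roy, Ghosh and Ali conjectured that the first class is useful for CDC and the second is not \cite{rga}. They left open the criterion for more parties and higher dimensions.

The closest later work is that of Oh \textit{et al.} \cite{oh}. They measured usefulness by the \emph{control power}, the capacity with the controller minus the capacity without him, for three qubits and unitary encodings. They showed that it is positive for all assignments of the roles exactly when the pure state is genuinely entangled. In this sense the $W$-class is useful too. They also evaluated it for extended $GHZ$ states and generalized $W$ states, and found numerically that its minimum over the roles is at most $2/3$ on the whole $W$-class.

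The capacity with controllers is governed by the entanglement of assistance \cite{eoa} and the localizable entanglement \cite{vpc}. These are known when the helpers measure many copies jointly \cite{svw,how}, but not in general for one copy. Gour and Spekkens showed with an $8\times4\times2$ pure state that a message sent \emph{to} the helper can increase the localized entanglement, and asked for which dimensions and measures this happens \cite{gs}. For three qubits it does not happen for the concurrence \cite{gms} or for the probability of obtaining a Bell pair \cite{pwc}. To our knowledge the entropy of entanglement, which is the measure relevant to dense coding, had not been settled.

We give a criterion that is necessary and sufficient for all finite-dimensional pure states and any number of controllers. The controllers need only single-copy von Neumann measurements, whereas the sender who tries to do without them may use arbitrary operations on arbitrarily many copies. For three qubits we replace the conjecture of \cite{rga} by sharp bounds, prove the numerical observation of \cite{oh}, and answer the question of \cite{gs} for the entropy.

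The paper is arranged as follows. Sec.~\ref{sec:split} sets up the scheme and introduces a class of states for which the controllers are powerless. Sec.~\ref{sec:corr} studies the correlations of the remaining states, and Sec.~\ref{sec:crit} proves the criterion. Sec.~\ref{sec:qubits} treats the three-qubit classes, and Sec.~\ref{sec:concl} concludes.

\section{Class of split states in controlled dense coding}\label{sec:split}

A sender Alice ($A$), a receiver Bob ($B$) and controllers $C=C_1\cdots C_k$ share copies of a finite-dimensional pure state $\ket\psi$ with marginals $\rho_A$, $\rho_{BC}$, and so on. For each copy Alice may send Bob one noiseless system of dimension $d=\dim A$. We write $S$ for the von Neumann entropy and $I$ for the mutual information, and $\log$ is to base two.

If the controllers stay silent, the capacity is $\log d+\Delta$, where \cite{hhhlt,winter,hp}
\begin{equation}\label{Delta}
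\Delta=\sup_{n,\Lambda}\frac1n\big[S(B^n)-S(A'B^n)\big]\ \geq 0
\end{equation}
and $\Lambda$ runs over channels from Alice's $n$ shares to a system $A'$. Let $F$ be the environment of $\Lambda$, so that the state of $A'FB^nC^n$ is pure. The capacity formula has $\dim A'=d^n$, but larger outputs do not change the supremum (see also \cite{wang}). Indeed, $S(A'B^n)=S(FC^n)$ is concave in the complementary channel $A^n\to F$, and extreme channels have at most $d^n$ Kraus operators.

If each controller measures his share in an orthonormal basis and announces the result, Alice and Bob are left with a known pure state. The capacity is then $\log d$ plus the mean entropy of entanglement \cite{haus}. Let $E_{\rm vN}$ be the largest such mean. Let $E_{\rm LOCC}\geq E_{\rm vN}$ be its supremum over all finite protocols of local operations and classical communication (LOCC) among all the parties on one copy that end with a pure state of Alice and Bob. These protocols are run before the message is chosen. We define the control powers
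\begin{equation}
P=E_{\rm vN}-\Delta,\qquad P^*=E_{\rm LOCC}-\Delta ,
\end{equation}
and call $\ket\psi$ \emph{useful for CDC} if $P>0$. A useful state beats both the classical rate $\log d$ and every strategy that bypasses the controllers. The definition follows \cite{oh}, except that there $\Delta$ is replaced by the smaller quantity $S(B)-S(AB)$, which can be negative. Our lower bounds therefore hold for their control power as well.

Let $M$ be the outcome of a rank-one measurement on $C$, let $E_M=S(B|M)$, and measure all $n$ copies independently. By strong subadditivity, and because $A'FB^n$ is pure given $M^n$,
\begin{equation}\label{basic}
S(B^n)-S(A'B^n)\leq S(B^n|M^n)-S(A'B^n|M^n)=nE_M-S(F|M^n).
\end{equation}
In particular $0\leq P\leq P^*$.

We call $\ket\psi$ \emph{split} if the controllers can be divided into two groups $J$ and $K$, either of which may be empty, such that
\begin{equation}\label{split}
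\ket\psi=\ket\phi_{A_1B_1}\otimes\ket\chi_{A_2J}\otimes\ket{\chi'}_{B_2K}
\end{equation}
up to isometries $A\to A_1A_2$ and $B\to B_1B_2$ on the local supports. Such a state can be genuinely multipartite entangled, but it gives the controllers no power. Its entanglement across the cut $AJ|BK$ is $S(B_1)$, so $E_{\rm LOCC}\leq S(B_1)$. By discarding $A_2$ Alice achieves $\Delta\geq S(B_1)$ on her own. Hence
\begin{equation}\label{zero}
P=P^*=0\quad\text{for every split state.}
\end{equation}

\section{Correlations of the states that are not split}\label{sec:corr}

We shall use the following consequence of the uniqueness of purifications. If a pure state of $XYZ$ has $\rho_{XY}=\rho_X\otimes\rho_Y$, then up to an isometry $Z\to Z_1Z_2$ it is a product of pure states of $XZ_1$ and $YZ_2$.

Call a state \emph{connected} if there is no nonempty group $J$ of controllers with $\rho_{BC}=\rho_J\otimes\rho_{BK}$, where $K$ denotes the other controllers. For a general state, choose a maximal group $J$, possibly empty, for which this factorization holds. Then
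\begin{equation}\label{strip}
\ket\psi=\ket\chi_{A_2J}\otimes\ket{\psi'}_{A_3BK},
\end{equation}
and $\ket{\psi'}$ is connected by maximality. The two states have the same $\Delta$, since Alice can prepare or discard $\rho_{A_2}$. They have the same $E_{\rm vN}$, since measuring $J$ only leaves $A_2$ in a pure state. If $\ket{\psi'}$ is split, which is automatic when $K$ is empty, then so is $\ket\psi$. It is therefore enough to study connected states with $k\geq1$.

We now fix one measurement, which does not depend on the state. The polynomials in a vector $v_j$ of $C_j$ and its conjugate that are homogeneous of degree two in each form a finite-dimensional space. So there is a finite set of unit vectors on which no nonzero such polynomial vanishes identically. Extend each of these vectors to an orthonormal basis. Controller $j$ picks one of the bases uniformly at random, measures in it, and announces the basis and the result.

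From now on $M$ denotes the joint announcement. Its value $\mu$ has an effect $\kappa\ket{v_\mu}\bra{v_\mu}$, where $v_\mu$ is a product unit vector and $\kappa$ is a constant. Since $E_M$ is an average over product bases, $E_M\leq E_{\rm vN}$. Arguing with one controller at a time, we obtain:
\begin{itemize}
\item[(U)] A polynomial that is homogeneous of degree $(2,2)$ in every pair $(v_j,\bar v_j)$ and vanishes at all the $v_\mu$ is zero.
\end{itemize}
Multiplying by $\prod_j\langle v_j|v_j\rangle$ gives the same statement for degree $(1,1)$. Thus the effects of $M$ span all operators on $C$.

For an operator $Z$ on $C$ and $v=v_1\otimes\cdots\otimes v_k$, put $Z(v)=\bra vZ\ket v$. Let $Y_0=\mathbb I,Y_1,\dots$ be a Hermitian basis of the operators on $B$, and put $b_\alpha=\Tr_B[Y_\alpha\rho_{BC}]$. In particular $b_0=\rho_C$.

\begin{lemma}\label{lem:alg}
Let the state be connected. Suppose that operators $a$ and $r_\alpha$ on $C$ satisfy
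\begin{equation}\label{poly}
a(v)\,b_\alpha(v)=\rho_C(v)\,r_\alpha(v)
\end{equation}
for all $\alpha$ and all product vectors $v$. Then $a$ is a multiple of $\rho_C$.
\end{lemma}

\begin{proof}
Treat $v_j$ and $\bar v_j$ as $2k$ independent blocks of variables. Then $Z(v)$ is a polynomial that is linear in each block and determines $Z$, and (\ref{poly}) is a polynomial identity. Let $D$ be the greatest common divisor of the $b_\alpha(v)$. By (\ref{poly}) and unique factorization, $\rho_C(v)$ divides $a(v)D$.

A factor of a polynomial that is homogeneous in a block is itself homogeneous in that block. Hence $D$ is linear in some blocks and independent of the rest, and the quotients $b_\alpha(v)/D$ involve only the rest. Because the $b_\alpha$ are Hermitian, their polynomials are unchanged when we conjugate the coefficients and exchange every $v_j$ with $\bar v_j$. The same then holds for $D$ up to a scalar. So $D$ involves $v_j$ if and only if it involves $\bar v_j$.

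Let $J$ be the set of these $j$. If $J$ were nonempty, all the $b_\alpha$ would share one tensor factor on $J$. This would give $\rho_{BC}=\rho_J\otimes\rho_{BK}$, contrary to connectedness. So $D$ is constant and $\rho_C(v)$ divides $a(v)$. Comparing degrees proves the claim.
\end{proof}

The next lemma says that a system which learns about $M$ must become correlated with Bob, even when $M$ is given. It is essential that the statement is uniform in the dimension of that system.

\begin{lemma}\label{lem:rigid}
Let the state be connected. For every $\eta>0$ there is a $\delta>0$ such that every extension $\omega_{BCG}$ of $\rho_{BC}$, with $G$ of any finite dimension, satisfies
\begin{equation}
I(B:G|M)\leq\delta\quad\Longrightarrow\quad I(M:G)\leq\eta .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there is a sequence of extensions $\omega^{(l)}$ with $I(B:G|M)\to0$ and $I(M:G)>\eta$. We drop the index $l$ on states and denote conditioning on $M=\mu$ by a superscript. The probabilities $\kappa\rho_C(v_\mu)$ and the states $\rho_B^\mu$ do not depend on $l$. By Pinsker's inequality,
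\begin{equation}\label{pinsker}
\|\omega^\mu_{BG}-\rho^\mu_B\otimes\omega^\mu_G\|_1\to0
\end{equation}
for every outcome of positive probability.

The conditional entropy $S(M|G)$ is continuous in trace norm, with a modulus that depends only on the number of values of $M$ \cite{af}. Therefore $\|\omega_{MG}-\omega_M\otimes\omega_G\|_1$ stays bounded away from zero. Along a subsequence there are then an outcome $\nu$ of positive probability, a number $\gamma>0$, and Hermitian operators $X_l$ on $G$ with $\|X_l\|\leq1$, such that
\begin{equation}\label{witness}
\Tr X_l(\omega^\nu_G-\omega_G)\geq\gamma .
\end{equation}

Define $r^{(l)}_\alpha=\Tr_{BG}[(Y_\alpha\otimes X_l)\omega^{(l)}]$ and $a^{(l)}=r_0^{(l)}$. These are uniformly bounded operators on the fixed space $C$, so along a further subsequence they converge to limits $r_\alpha$ and $a$. Testing (\ref{pinsker}) against $Y_\alpha\otimes X_l$ gives (\ref{poly}) at every $v_\mu$ of positive probability. At the other $v_\mu$ we have $\rho_C(v_\mu)=b_\alpha(v_\mu)=0$, so (\ref{poly}) holds there too. By (U) it holds for all product vectors, and Lemma~\ref{lem:alg} gives $a=c\rho_C$ for some number $c$. The left side of (\ref{witness}) equals
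\[
\frac{a^{(l)}(v_\nu)}{\rho_C(v_\nu)}-\Tr a^{(l)},
\]
which tends to $c-c=0$. This is a contradiction.
\end{proof}

\section{Operational criterion for controlled dense coding}\label{sec:crit}

\begin{theorem}\label{thm:main}
A finite-dimensional pure state with any number of controllers is useful for controlled dense coding if and only if it is not split. For a split state, no LOCC protocol gives the controllers any power.
\end{theorem}

\begin{proof}
In view of (\ref{zero}) and (\ref{strip}), we need only show that a connected state with $P=0$ is split. For such a state $\Delta=E_{\rm vN}\geq E_M$.

Fix $\eta>0$ and take $\delta\leq\eta$ from Lemma~\ref{lem:rigid}. Choose $n$ and $\Lambda$ with
\begin{equation}\label{near}
S(B^n)-S(A'B^n)\geq n(E_M-\delta/2).
\end{equation}
By (\ref{basic}), $S(F|M^n)\leq n\delta/2$. Given $M^n$, Bob's shares $B^{(1)},\dots,B^{(n)}$ are in a product state. The chain rule therefore gives
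\begin{equation}\label{chain}
\sum_{i=1}^n I(B^{(i)}:F|M^n)\leq I(B^n:F|M^n)\leq2S(F|M^n)\leq n\delta .
\end{equation}

We pass to a single copy by the usual device of a random index. Choose $i$ uniformly, keep $B$ and $C$ of the $i$th copy, measure the controllers of all other copies, and let $G=(i,F,M^{(\neq i)})$. This defines an extension $\omega_{BCG}$ of $\rho_{BC}$. Different copies are independent, so
\begin{align}
I(B:G|M)_\omega&=\frac1n\sum_i I(B^{(i)}:F|M^n)\leq\delta,\\
I(M:G)_\omega&=\frac1n\sum_i I(M^{(i)}:FM^{(\neq i)})\geq\frac1n\sum_i I(M^{(i)}:FM^{(<i)})=\frac1nI(M^n:F).
\end{align}
Lemma~\ref{lem:rigid} now gives $I(M^n:F)\leq n\eta$. Thus Alice discards almost no entropy:
\begin{equation}
S(F)=S(F|M^n)+I(M^n:F)\leq n(\delta/2+\eta).
\end{equation}
By the Araki--Lieb inequality, $S(A'B^n)=S(FC^n)\geq nS(C)-S(F)$. Inserting this in (\ref{near}) yields $E_M\leq S(B)-S(C)+2\eta$. Since $\eta$ was arbitrary,
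\begin{equation}
I(M:B)=S(B)-E_M\geq S(C)=S(AB)=I(M:AB).
\end{equation}

Hence $I(M:A|B)=0$. By the equality condition for strong subadditivity \cite{hjpw}, there is a channel $\mathcal R$ from $B$ to $AB$ that maps $\rho_{MB}$ to $\rho_{MAB}$. The effects of $M$ span all operators on $C$, so $\mathcal R$ also maps $\rho_{BC}$ to $\ket\psi\bra\psi$. Data processing gives $I(B:C)\geq I(AB:C)=2S(C)$. But $I(A:C)+I(B:C)=2S(C)$ for every pure state, and so $\rho_{AC}=\rho_A\otimes\rho_C$. Consequently $\ket\psi=\ket\phi_{AB_1}\otimes\ket{\chi'}_{B_2C}$, which is split.
\end{proof}

\begin{corollary}\label{cor}
(i) With one controller, a pure state is useful if and only if $\rho_{AC}\neq\rho_A\otimes\rho_C$ and $\rho_{BC}\neq\rho_B\otimes\rho_C$.

(ii) If $k\geq1$ and both $\rho_A$ and $\rho_B$ have prime rank, every genuinely multipartite entangled pure state is useful. This covers all such states of three or more qubits or qutrits.
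\end{corollary}

\begin{proof}
Part (i) restates (\ref{split}) for $k=1$. For (ii), suppose that a genuinely entangled state has the form (\ref{split}). Then $\ket\phi$ is entangled. The rank of $\rho_A$ is the product of the Schmidt ranks of $\ket\phi$ and $\ket\chi$, so $\ket\chi$ is a product across $A_2|J$. Genuine entanglement forces $J$ to be empty. Likewise $K$ is empty, which contradicts $k\geq1$.
\end{proof}

As an example, take the qutrit--qutrit--qubit state
\begin{equation}
\frac12\sum_{j=0}^1\big(\ket j_A\ket2_B+\ket2_A\ket j_B\big)\ket j_C .
\end{equation}
Every rank-one measurement of the controller leaves exactly one ebit. The standard upper bounds on $\Delta$, the entanglement of formation and $I(A:B)/2$, also both equal one. They cannot decide whether the controller is needed. Corollary~\ref{cor} shows that $\Delta<1$, so he is.

\section{Three-qubit entangled states and their utilities in controlled dense coding}\label{sec:qubits}

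Let there now be one controller, Cliff, and let all three systems be qubits. With $h$ the binary entropy, put
\begin{equation}
\EE(t)=h\Big(\frac{1-\sqrt{1-t}}2\Big),\qquad 0\leq t\leq1 .
\end{equation}
A pure two-qubit state of concurrence $c$ has entanglement $\EE(c^2)$. This is a convex function of $c$ \cite{woot}, so $\EE(c^2)\leq c$. With $r=\sqrt{1-t}$ we have $\EE'(t)=\operatorname{artanh}(r)/(2r\ln2)$. Hence $\EE$ is concave in $t$, and $\EE'\geq1/(2\ln2)$.

Write $t_{AB},t_{AC},t_{BC}$ for the squared concurrences of the pairs. By \cite{ckw},
\begin{equation}\label{ckw}
S(B)=\EE(\tau+t_{AB}+t_{BC}),\qquad S(C)=\EE(\tau+t_{AC}+t_{BC}),\qquad \tau+t_{AB}+t_{AC}\leq1 .
\end{equation}

For three qubits $\Delta$ follows from a theorem of Wolf and P\'erez-Garc\'ia \cite{wpg}, stated for states in \cite[Prop.~2.9]{lds}. It says that either $\rho_{AB}$ is obtained from $\rho_{AC}$ by a channel on $C$, or $\rho_{AC}$ is obtained from $\rho_{AB}$ by a channel on $B$. In the first case $S(A'|B^n)\geq S(A'|C^n)$. The sum of these two quantities is nonnegative by weak monotonicity, so $S(A'|B^n)\geq0$ and $\Delta=0$. In the second case the same argument gives $S(F|C^n)\geq0$, that is, $S(A'B^n)\geq nS(C)$. Discarding and the identity channel attain these bounds, so
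\begin{equation}\label{Dq}
\Delta=\max\{0,\,S(B)-S(C)\}.
\end{equation}

\subsection{$GHZ$-class states in controlled dense coding}

\begin{theorem}\label{thm:tangle}
For every three-qubit pure state and every assignment of the roles,
\begin{equation}\label{sandwich}
\EE(\tau)\leq P\leq P^*\leq\sqrt{\frac{1+\tau}2}.
\end{equation}
For each $\tau\in[0,1]$ there is a state with $P=P^*=\EE(\tau)$.
\end{theorem}

\begin{proof}
We first recall the measurement that attains the concurrence of assistance \cite{lve,ys}. Write $\ket\psi=\ket{\psi_0}\ket0_C+\ket{\psi_1}\ket1_C$ and form the symmetric matrix $T_{jl}=\psi_j^{\mathsf T}(\sigma_y\otimes\sigma_y)\psi_l$. A change of Cliff's basis acts as $T\mapsto UTU^{\mathsf T}$. By the Takagi factorization he can make $T$ diagonal, with entries $s_1,s_2\geq0$. Measuring in this basis leaves mean concurrence $s_1+s_2$. Since $t_{AB}=(s_1-s_2)^2$ and $\tau=4s_1s_2$ \cite{ckw}, this mean is $\sqrt{\tau+t_{AB}}$. Convexity in the concurrence gives $E_{\rm vN}\geq\EE(\tau+t_{AB})$.

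If $\Delta=0$, the lower bound follows. Otherwise (\ref{ckw}) and (\ref{Dq}) give
\[
P\geq\EE(\tau+t_{AB})+\EE(\tau+t_{BC})-\EE(\tau+t_{AB}+t_{BC})\geq\EE(\tau),
\]
where the last step uses concavity in $t$. The state $\sqrt q\ket{000}+\sqrt{1-q}\ket{111}$ has $\tau=4q(1-q)$ and $E_{\rm LOCC}\leq S(B)=\EE(\tau)$, so it attains the bound.

The concurrence of assistance $\sqrt{\tau+t_{AB}}$ cannot increase on average under LOCC \cite{gms}. As $\EE(c^2)\leq c$, it bounds $E_{\rm LOCC}$ from above. Put $u=\max\{0,t_{AB}-t_{AC}\}$. From (\ref{ckw}) and (\ref{Dq}) we get $2(\tau+t_{AB})\leq1+\tau+u$ and $\Delta\geq u/(2\ln2)$. Therefore
\[
P^*\leq\sqrt{\frac{1+\tau+u}2}-\frac u{2\ln2}\leq\sqrt{\frac{1+\tau}2}+\frac u{2\sqrt2}-\frac u{2\ln2}\leq\sqrt{\frac{1+\tau}2}.\qedhere
\]
\end{proof}

This is a quantitative form of the $GHZ$ half of the conjecture of \cite{rga}. The value $\EE(\tau)$ was found in \cite{oh} for the extended $GHZ$ family. Theorem~\ref{thm:tangle} shows that it is the minimum over all states with a given tangle.

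The leading examples of \cite{rga} also lie on this minimum. They have the form $\alpha\ket0_C\ket{\Phi}+\beta\ket1_C\ket{\Phi'}$ with two orthogonal Bell states. For them $E_{\rm vN}=1$ but $\Delta=1-h(|\alpha|^2)$, so that $P=h(|\alpha|^2)=\EE(\tau)$.

\subsection{$W$-class states in controlled dense coding}

Up to local unitaries, a $W$-class state is \cite{dvc}
\begin{equation}\label{W}
\sqrt{x_0}\ket{000}+\sqrt{x_A}\ket{100}+\sqrt{x_B}\ket{010}+\sqrt{x_C}\ket{001},\qquad x_A,x_B,x_C>0 .
\end{equation}

\begin{theorem}\label{thm:W}
Let $g=(1+\sqrt5)/2$. On the $W$-class, each of $P$ and $P^*$ takes exactly the values in the interval $(0,\log g]$, where $\log g\approx0.694$.
\end{theorem}

\begin{proof}
Positivity is Corollary~\ref{cor}(ii). Let $f(x,y)=(x+y)\,h\big(x/(x+y)\big)$, which is concave and increasing in both arguments. We claim that
\begin{equation}\label{Wlocc}
E_{\rm LOCC}\leq f(x_A,x_B).
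\end{equation}

We use the triangular form of local operations from \cite{kt}. Each Kraus operator of Alice or Bob is an upper triangular $2\times2$ matrix $R$ followed by an isometry, and the isometry can be absorbed in later steps. Triangular operators never create a component $\ket{11}_{AB}$. Let $p_A$ and $p_B$ be the weights of $\ket1_A$ and $\ket1_B$ in the current state; initially they are $x_A$ and $x_B$. We have $\bra1R=R_{11}\bra1$, and the numbers $|R_{11}|^2$ sum to at most one over the outcomes of a measurement. So Alice's operations do not increase the mean of $p_A$, while those of the other parties preserve it. The same holds for $p_B$.

A final state therefore has the form $w\ket{00}+\alpha\ket{10}+\beta\ket{01}$, with $p_A=|\alpha|^2$ and $p_B=|\beta|^2$. Put $s=p_A+p_B\leq1$. By convexity in the concurrence, its entanglement obeys
\[
\EE(4p_Ap_B)\leq s\,\EE(4p_Ap_B/s^2)=f(p_A,p_B).
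\]
Jensen's inequality now proves (\ref{Wlocc}).

The quantity $S(B)-S(AB)$ is convex in $\rho_{AB}$ and invariant under $\sigma_z\otimes\sigma_z$. Averaging $\rho_{AB}$ with its image under this unitary removes the coherence between $\ket{00}$ and the other terms. With $x'=x_0+x_C$ this gives $S(B)-S(AB)\geq h(x_B)-h(x')$. Grouping the Shannon entropy of $(x_A,x_B,x')$ in two ways gives $h(x')+f(x_A,x_B)=h(x_B)+f(x_A,x')$. Hence
\begin{equation}\label{Wsecond}
E_{\rm LOCC}-[S(B)-S(C)]\leq f(x_A,x').
\end{equation}

By (\ref{Dq}), (\ref{Wlocc}) and (\ref{Wsecond}), $P^*\leq f(x_A,y)$ with $y=\min\{x_B,x'\}$. Note that $x_A+2y\leq1$. Since $g^{-1}+g^{-2}=1$, Gibbs' inequality gives
\[
f(x_A,y)\leq x_A\log g+y\log g^2\leq\log g ,
\]
with equality throughout when $x_A=gy$ and $x_A+2y=1$.

Finally, take $x_0=0$ and $x_B=x_C=y$. Then $\Delta=0$, and Cliff attains (\ref{Wlocc}) by measuring in the computational basis. So $P=P^*=f(1-2y,y)$. This is continuous in $y$, tends to zero as $y\to0$, and equals $\log g$ at $y=1/(g+2)$.
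\end{proof}

The two classes thus differ in how much control they permit. A control power above $\log g$ certifies the $GHZ$-class. Conversely, every state with $\tau\geq0.62$ has $P>0.70$ and outperforms the whole $W$-class.

The proof also confirms the numerical observation of \cite{oh}. Assign the roles so that $x_B\geq x_A,x_C$. Then $\det\rho_B=x_B(x_A+x_C)\geq x_C(x_A+x_B)=\det\rho_C$, so their control power equals $P$. Since $f(x,y)\leq x+y$, the bounds (\ref{Wlocc}) and (\ref{Wsecond}) give $P\leq\min\{2x_B,1-x_B\}\leq2/3$.

\subsection{$GHZ$-class states in controlled dense coding with one bit of feedback}

Let $E_a$ be the entanglement of assistance, the largest mean entanglement that Cliff can leave by a generalized rank-one measurement \cite{eoa}. Let $E_1$ be the largest mean when Alice first makes a measurement with two Kraus operators and announces the result, and Cliff then chooses his measurement accordingly.

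\begin{theorem}\label{thm:fb}
Every state satisfies $E_1\leq2E_a$. Among three-qubit $GHZ$-class states with $\Delta=0$, the supremum of $E_1/E_a$ equals $2$.
\end{theorem}

\begin{proof}
Suppose that Cliff used one of his two measurements regardless of Alice's result. It could then be performed first, and Alice's later measurement cannot increase the mean entanglement. So the yield would be at most $E_a$. Each of Alice's two results thus contributes at most $E_a$ to $E_1$.

For sharpness let $m\geq20$, and consider the unnormalized state
\begin{equation}\label{family}
\ket{000}+\sqrt a\ket{101}+\sqrt b\ket{011}+\sqrt c\ket{111},\qquad b=e^{-m^2},\quad a=be^m,\quad c=b/m ,
\end{equation}
of squared norm $N=1+a+b+c$. Its tangle is $4c/N^2>0$. Also $N^2\det\rho_B=ab+b+c\leq a+b+c=N^2\det\rho_C$, so $\Delta=0$.

In the rest of the proof entropies are in nats. For an unnormalized two-qubit vector, let $p$ be its squared norm and $\lambda$ the smaller eigenvalue of its marginal. Then $D=\lambda(p-\lambda)$ is the squared modulus of the determinant of its coefficient matrix. The product of $p$ and the entanglement is $Q=\lambda\ln\frac p\lambda+(p-\lambda)\ln\frac p{p-\lambda}$, and
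\begin{equation}\label{Q}
\frac Dp\ln\frac{p^2}D\leq Q\leq\lambda\ln\frac{ep}\lambda .
\end{equation}
The left inequality holds because $D/p$ is at most both $\lambda$ and $p-\lambda$. The right one follows from $\ln x\leq x-1$.

\emph{Without feedback.} Each outcome of Cliff leaves either a multiple of $\ket{00}$ or, up to a phase, a vector
\[
\sqrt q\,\big(u\ket{00}+\sqrt a\ket{10}+\sqrt b\ket{01}+\sqrt c\ket{11}\big).
\]
Let $p,\lambda,Q$ refer to the vector in brackets. Completeness of the measurement gives $\sum q=1$ and $\sum qp\leq N$.

If $|u|^2\leq m^3a$, then $p\leq(m^3+2)a$. Moreover $\lambda\leq b+c$, because $b+c$ is a diagonal entry of Bob's marginal. The upper bound in (\ref{Q}) increases with $\lambda$ on $(0,p]$, so
\[
Q\leq b\Big(1+\frac1m\Big)\big(m+1+\ln(m^3+2)\big)\leq b\,(m+3\ln m+2.6).
\]

If $|u|^2>m^3a$, we use $p-\lambda\geq|u|^2$ to get $\lambda\leq|\sqrt c-\sqrt{ab}/u|^2\leq c(1+1/m)^2$. Since $\ln(ecp/\lambda)\leq cp/\lambda$,
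\[
Q\leq\lambda\ln\frac1c+cp\leq\frac bm\Big(1+\frac1m\Big)^2(m^2+\ln m)+cp\leq b\,(m+2.3)+cp .
\]
Summing with the weights $q$ and using $cN\leq0.1\,b$, we find
\begin{equation}\label{up}
NE_a\leq b\,(m+3\ln m+3).
\end{equation}

\emph{With feedback.} Put $t=1/m$. Alice makes a noisy $\sigma_z$ measurement, with Kraus operators $L_0=\operatorname{diag}(\sqrt{1-t},\sqrt t)$ and $L_1=\operatorname{diag}(\sqrt t,\sqrt{1-t})$. Write $\epsilon=2me^{-m}$.

After $L_1$, Cliff measures $\sigma_y$. His two outcomes together contribute the $Q$ of a vector with
\[
p=t(1+b)+(1-t)(a+c),\qquad D=t(1-t)(c+ab).
\]
Here $t\leq p\leq t(1+\epsilon)$ and $t(1-t)c\leq D\leq tc$. By (\ref{Q}) the contribution is at least
\[
\frac{(1-t)c}{1+\epsilon}\ln\frac tc=\frac{1-t}{1+\epsilon}\,bm .
\]

After $L_0$, Cliff measures $\sigma_z$. The outcome $\ket1$ has
\[
p=t(a+c)+(1-t)b,\qquad D=t(1-t)ab .
\]
Here $ta\leq p\leq ta(1+\epsilon)$, so the contribution is at least
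\[
\frac{(1-t)b}{1+\epsilon}\ln\frac{ta}b=\frac{1-t}{1+\epsilon}\,b\,(m-\ln m).
\]

Adding the two contributions and using $2m\epsilon<1$ gives $NE_1\geq b\,(2m-\ln m-3)$. Together with (\ref{up}),
\begin{equation}
\frac{E_1}{E_a}\geq\frac{2m-\ln m-3}{m+3\ln m+3}.
\end{equation}
The right side exceeds $1$ for every $m\geq20$ and tends to $2$.
\end{proof}

For the states (\ref{family}) we have $P\leq E_a<E_1\leq P^*$, so one bit of feedback can almost double the control power. Alice's measurement also raises the mean of $E_a$. The entropy-based entanglement of assistance is therefore not an LOCC monotone on three-qubit pure states, in contrast with the measures treated in \cite{gms,pwc}.

\section{Conclusion}\label{sec:concl}

We have shown that the split states (\ref{split}) are the only pure states that are useless for controlled dense coding, whatever the dimensions and the number of controllers. For three qubits the 3-tangle does not decide usefulness, but it fixes the least possible control power, and its vanishing caps the control power at the logarithm of the golden ratio. We have also shown that a one-bit message to the controller can help already for three qubits, by a factor whose supremum is exactly two.

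Several questions remain. Theorem~\ref{thm:main} rests on a compactness argument and gives no explicit lower bound on $P$, and it does not cover mixed states. We do not claim that the upper bound in (\ref{sandwich}) is sharp. The states (\ref{family}) are very weakly entangled, so they establish a large relative gain from feedback but only a minute absolute one. We do not know whether longer communication can beat the factor two for three qubits, or whether feedback ever helps in the $W$-class. By (\ref{Wlocc}) it does not when $x_0=0$.

\end{document}
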